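\documentclass[12pt]{article}
\usepackage[margin=1in, centering]{geometry}
\usepackage{mathtools,amssymb,amsthm,times}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\mathsf{sign}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title{Reciprocals of polynomials and PRGs for PTFs\\ in Gaussian Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polynomial threshold function (PTF) of degree $d$ is the indicator of a set
$\{x\in\R^n: p(x)\ge 0\}$, where $p$ has degree at most $d$. Kelley and Meka showed that
such functions can be $\eps$-fooled, with respect to the gaussian distribution, by an explicit
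pseudorandom generator (PRG) with seedlength $d^{O(1)}\log(n/\eps)\log(1/\eps)/\eps^2$.

We give a short, self-contained proof of their theorem, with seedlength
$O(d^7\log(nd/\eps)/\eps^2)$. The new step is a one-variable inequality that turns polynomial
approximations to the reciprocals $1/(p^2+v)$ into a formula for sandwiching polynomials. The
approximations come from the smoothing operator used in recent work of Diakonikolas and Kane. The
proof needs no hybrid argument, no partition into good and bad regions or into scales, no
hypercontractivity, and no Carbery--Wright inequality.
\end{abstract}

\section{Introduction}
How many random bits does it take to produce a vector that no low-degree polynomial inequality
can tell apart from a standard gaussian? It is now known that the answer is polynomial in the
degree and logarithmic in the dimension. Our aim is to prove this as simply as possible. We begin
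by fixing terminology. Set $\sign(z)=1$ for $z\ge0$ and $\sign(z)=0$ for $z<0$.

\begin{definition}
A degree $d$ PTF is a function $f=\sign(p):\R^n\to\{0,1\}$, where $p$ is a real polynomial with
$\deg p\le d$.
\end{definition}

\begin{definition}
A random vector $Y\in\R^n$ \emph{$\eps$-fools} degree $d$ PTFs if every such $f$ satisfies
$$\Big|\E f(Y)-\E_{x\sim N(0,1)^n}f(x)\Big|\le\eps .$$
A map $G:\{0,1\}^r\to\R^n$ is a PRG with error $\eps$ and seedlength $r$ if its output on a
uniform seed has this property. It is \emph{explicit} if it is computable in time
$\mathrm{poly}(n,r)$.
\end{definition}

The first generators for general $d$ \cite{MZ13,Kan11a,Kan11b,Kan14} had seedlength at least
exponential in $d$. O'Donnell, Servedio and Tan \cite{OST20} made the dependence
quasi-polynomial. Kelley and Meka \cite{KM22}, and independently O'Donnell, Servedio, Tan and
Kane \cite{OSTK21}, made it polynomial. Both papers add up many independent moment-matching
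vectors and run a hybrid argument on a mollified PTF. Very recently, Diakonikolas and Kane
\cite{DK26} showed that a single vector matching $\widetilde O(d^2/\eps^2)$ gaussian moments is
enough. Theirs is the simplest earlier argument we know of, and it is the closest to ours.

\subsection{Main Results}
We prove the main theorem of \cite{KM22}, with a factor of $\log(1/\eps)$ to spare.

\begin{thm}[PRG for PTFs]\label{th:main}
For all $n,d\ge1$ and $0<\eps\le1/2$, there is an explicit PRG with error $\eps$ for
$n$-variate degree $d$ PTFs whose seedlength is $O(d^7\log(nd/\eps)/\eps^2)$. In particular, the
seedlength is at most $Cd^8\log(n/\eps)\log(1/\eps)/\eps^2$ for an absolute constant $C$.
\end{thm}

The generator just outputs a vector with $O(d^7/\eps^2)$-wise independent coordinates. It works
because of the following statement.

\begin{thm}[Sandwiching polynomials]\label{th:sandwich}
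For every degree $d$ PTF $f$ and $0<\eps\le 1/2$, there are polynomials $A,B$ of degree
$O(d^7/\eps^2)$ such that $|f-A|\le B$ on all of $\R^n$ and $\E_{x\sim N(0,1)^n}B(x)\le\eps$.
\end{thm}

\paragraph{From reciprocals to signs.}
The polynomials $A$ and $B$ are read off from the two sides of an inequality about a single real
number $z$. Its proof is a change of variables and one use of Cauchy--Schwarz.

\begin{lem}\label{lm:scalar}
Let $z\in\R$, and let $h:[0,\infty)\to\R$ be continuously differentiable with $h(v)=O(1/v)$ as
$v\to\infty$. Put $\delta(v):=1-(z^2+v)h(v)$. Then
$$\left|\sign(z)-\frac12-\frac1{2\pi}\int_0^\infty z\,h(v)\,(1+\delta(v))\,\frac{dv}{\sqrt v}\right|
\;\le\;\delta(0)^2+2\int_0^\infty(z^2+v)\,\delta'(v)^2\,dv .$$
\end{lem}

\paragraph{Relation to earlier work.}
Lemma~\ref{lm:scalar} is combined with two estimates. We prove both in full, but the ideas
behind them are not ours.
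\begin{itemize}
\item Lemma~\ref{lm:beta} is an averaged form of the slow growth of derivatives from
\cite{KM22}. Its proof streamlines Kane's rotation argument \cite{Kan13} and the random
projection of \cite{KM22}. As in \cite{DK26}, all the derivatives are placed in a single vector.
\item Lemma~\ref{lm:jackson} is a weighted Jackson inequality for an average of
Ornstein--Uhlenbeck wave operators. These averages were brought to the study of PTFs by
\cite{DK26}, following a classical technique \cite{CGT82}; see \cite{Pes20} for unweighted
Jackson inequalities of this kind. Our proof is the textbook energy estimate for the wave
equation.
\end{itemize}

The simplification is in getting from these tools to the discontinuous function $\sign(p)$. The
proof in \cite{DK26} divides $\R^n$ into three regions and cuts two of them into dyadic bands
according to $|p|$. It bounds the number of bands by the Carbery--Wright inequality, and treats
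each band with its own polynomial majorant and a finite-propagation theorem. It then recombines
six products, and constructs a special distribution of times to control the high moments that
arise. This gives $O((d/\eps)^2\log^6(d/\eps))$ moments, which is more powers of $\log(1/\eps)$
than the seedlength of \cite{KM22} allows. A refinement to $O((d/\eps)^2\log^2(2d))$, through a
second decomposition into scales, is sketched there.

Here all of these steps are replaced by Lemma~\ref{lm:scalar} and one second-moment computation,
and no logarithms appear. Our exponent of $d$ is worse than that of \cite{DK26}, and we have not
tried to optimize it. What is new is the proof.

\section{Proof Overview}
This section is only motivation; the proofs do not rely on it.

\subsection{Analysis of the PRG}
Let $Y$ have the same low-degree moments as a standard gaussian. Knowing that a polynomial $h$ is
close to $\sign(p)$ in gaussian mean square does not directly help under $Y$, since the error is
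not a polynomial. Reciprocals are better in this respect. If $h$ approximates $1/P$ for a
polynomial $P$, then the residual $\delta=1-Ph$ is a polynomial, so it has the same mean square
under both distributions. Moreover, one Newton step makes the error quadratic in the residual:
\begin{equation}\label{eq:newton}
\frac1P-h\,(1+\delta)=\frac{\delta^2}{P}.
\end{equation}
The sign is a mixture of reciprocals, by a formula familiar from matrix analysis
\cite[Ch.~5]{Hig08}:
\begin{equation}\label{eq:mixture}
\sign(z)=\frac12+\frac1{2\pi}\int_0^\infty\frac{z}{z^2+v}\,\frac{dv}{\sqrt v}\qquad(z\neq0).
\end{equation}

\paragraph{First attempt: one reciprocal at a time.}
Suppose that we approximate each $1/(p^2+v)$ with residual $\delta_v$. By \eqref{eq:newton}, the
integrand of \eqref{eq:mixture} is then a polynomial up to an error of at most $\delta_v^2/(2v)$.
But this bound charges us $\E\delta_v^2$ at each of infinitely many scales of $v$.

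\paragraph{Paying for all scales at once.}
For fixed $x$, the true error is an \emph{average} of the numbers $\delta_v(x)^2$. We can
therefore control it by $\delta_0$ together with the derivative $\partial_v\delta_v$, and both of
these are polynomials in $x$. This is Lemma~\ref{lm:scalar}. The gain is that $\delta_v(x)$
changes appreciably only near one scale of $v$, so each point $x$ is charged once.

\subsection{Approximating the reciprocals}
Near the zeros of $p$, the function $1/p^2$ cannot be approximated by anything smooth. So we
replace $p^2$ by
$$Q=p^2+\tau^2\|\nabla p\|^2+\dots+\tau^{2d}\|\nabla^dp\|^2 ,\qquad \tau\approx\eps/d^{3/2}.$$
At a typical gaussian point, $Q$ is close to $p^2$. At \emph{every} point, $Q$ is positive and
$\|\nabla\log Q\|\le 2/\tau$, which is why no case analysis is needed. A function that varies at
length scale $\tau$ should be close to a polynomial of degree about $1/\tau^2$. We show that this
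is true of $1/(Q+v)$ in relative error, losing a factor $d^4$ in the degree.

\section{Preliminaries}
Unless indicated otherwise, the expectation of a function on $\R^n$ is over $x\sim N(0,1)^n$.
For a vector, matrix or tensor, $\|\cdot\|$ is the euclidean norm of its entries. The tensor
$\nabla^jp$ lists the $j$-th order partial derivatives of $p$, indexed by ordered $j$-tuples.

\medskip\noindent\textbf{The generator: moment matching and discretization.}
Call $Y\in\R^n$ \emph{$k$-moment-matching} if $\E q(Y)=\E q$ for all polynomials $q$ of degree at
most $k$. The following construction is standard (cf.~\cite{Kan14}).

\begin{prop}\label{pr:discrete}
There is an explicit map with seedlength $O(k\log(nk/\eps))$ whose output is within statistical
distance $\eps$ of a $k$-moment-matching vector.
\end{prop}
\begin{proof}
Gauss--Hermite quadrature gives a distribution on $k+1$ points whose first $k$ moments are those
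of $N(0,1)$.\footnote{The points are the roots of a Hermite polynomial. For rational outputs,
round them to $O(k\log k)$ bits and take as weights the gaussian expectations of their Lagrange
basis polynomials. The first $k$ moments still match exactly. The weights stay positive, since the
roots have size $O(\sqrt k)$ and spacing $\Omega(1/\sqrt k)$, and the original weights are at
least $k^{-O(k)}$.}
Its quantile function $F:[0,1)\to\R$ is a step function with $k$ jumps. Let
$b=\lceil\log_2(nk/\eps)\rceil$. Evaluating a random polynomial of degree less than $k$ over
$\mathbb F_{2^b}$, at a cost of $kb$ bits, gives $k$-wise independent $U_1,\dots,U_n$, each
uniform on the multiples of $2^{-b}$ in $[0,1)$. Output $(F(U_i))_{i\le n}$.

For the analysis, let $U_1',\dots,U_n'$ be independent and uniform on $[0,2^{-b})$. The vector
$(F(U_i+U_i'))_{i\le n}$ is $k$-moment-matching, as a monomial of degree at most $k$ involves at
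most $k$ coordinates. It equals the output unless some interval $[U_i,U_i+2^{-b})$ contains a
jump, which has probability at most $nk2^{-b}\le\eps$.
\end{proof}

\noindent\textbf{Hermite expansions.}
See \cite[Ch.~11]{OD14} for background. Write $\phi^{=j}$ for the degree $j$ part of the Hermite
expansion of $\phi$. The Ornstein--Uhlenbeck operator $L=-\Delta+\ip{x}{\nabla}$ satisfies
$L\phi^{=j}=j\phi^{=j}$. Call a smooth function \emph{tame} if it and all its derivatives grow at
most polynomially. For tame $\phi,\psi$, integration by parts gives
\begin{equation}\label{eq:parts}
\E[\psi\,L\phi]=\E\ip{\nabla\psi}{\nabla\phi}.
\end{equation}
The Hermite series of a tame $\phi$ converges in gaussian $L^2$ even after multiplication by a
fixed polynomial $q$. Indeed, $\|\phi^{=j}\|_2$ decays faster than any power of $j$ because every
$L^\ell\phi$ is in $L^2$, while $\|q\phi^{=j}\|_2\le C_q(j+1)^{\deg q}\|\phi^{=j}\|_2$ by the
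three-term recurrence. The same holds for the differentiated series, since
$\partial_i(\phi^{=j})=(\partial_i\phi)^{=j-1}$.

\medskip\noindent\textbf{The Jackson kernel.}
We use a classical kernel from approximation theory.

\begin{prop}\label{pr:kernel}
For every integer $m\ge3$ there is a real random variable $S$ with $\E(1+|S|)^m\le9$ and
$\E\cos(\omega S)=0$ for all $\omega\ge2m^2$.
\end{prop}
\begin{proof}
Let $S=t/m$, where $t$ has density $Z^{-1}(\sin t/t)^{2m}$. The characteristic function of $t$ is
proportional to the $2m$-fold convolution of the indicator of $[-1,1]$, which gives the second
claim. For $|t|\le m^{-1/2}$ we have $(\sin t/t)^{2m}\ge(1-t^2/6)^{2m}\ge2/3$, so
$Z\ge m^{-1/2}$. Finally, $(1+|t|/m)^m$ is at most $e^2$ for $|t|\le2$ and at most $|t|^m$
otherwise. Hence $\E(1+|S|)^m\le e^2+\sqrt m\int_{|t|>2}|t|^{-m}dt\le9$.
\end{proof}

\section{Regularizing a polynomial by its derivatives}\label{sec:Q}
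Fix a nonzero polynomial $p$ of degree at most $d$. For $\sigma>0$ let
$$V_\sigma:=(p,\ \sigma\nabla p,\ \dots,\ \sigma^d\nabla^dp),\qquad
Q_\sigma:=\|V_\sigma\|^2=\sum_{j=0}^d\sigma^{2j}\|\nabla^jp\|^2 .$$
The term $j=\deg p$ is a positive constant, so $Q_\sigma$ is bounded away from zero. Let
$J_\sigma$ be the Jacobian matrix of $V_\sigma$. Differentiation turns each block of $V_\sigma$
into $1/\sigma$ times the next one, and kills the last. Together with
$\nabla Q_\sigma=2J_\sigma^{\top}V_\sigma$, this gives
\begin{equation}\label{eq:shift}
\sigma^2\|J_\sigma\|^2=Q_\sigma-p^2,\qquad
\sigma^2\|\nabla Q_\sigma\|^2\le4\,Q_\sigma\,(Q_\sigma-p^2).
\end{equation}
Now fix $\tau>0$, write $V,J,Q$ for $V_\tau,J_\tau,Q_\tau$, and set
$$\beta:=1-p^2/Q\in[0,1].$$
We prove two lemmas. The first says that $Q$ is usually close to $p^2$. The second says that one
can approximate by polynomials when the error is weighted by a power of $Q+v$.

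\begin{lem}\label{lm:beta}
$\E\beta\le75\,d^{3/2}\tau$.
\end{lem}

\begin{lem}\label{lm:jackson}
There is a bounded linear map $T$ from gaussian $L^2$ to the polynomials of degree at most
$D:=4(3d+4)^4/\tau^2$ such that, for all $v\ge0$, $a\in\{1,2,3\}$ and tame $\phi$,
$$\E\big[(Q+v)^a\,(\phi-T\phi)^2\big]\le81\,\tau^2\,\E\big[(Q+v)^a\,\|\nabla\phi\|^2\big].$$
\end{lem}

\subsection{Proof of Lemma \ref{lm:beta}}
Let $x,y,g$ be independent standard gaussian vectors of the appropriate dimensions, and put
$\xi:=\ip{g}{V(x)}$ and $\zeta:=\tau\ip{g}{J(x)y}$. First fix $x$. Then $\E\zeta^2=\beta Q$ by
\eqref{eq:shift}, while $\E\xi^4=3Q^2$ and $\E\zeta^4=3\tau^4\E\|Jy\|^4\le9\beta^2Q^2$. It follows
that $\E[\zeta^2(\xi^2+\zeta^2)]\le15\beta Q^2$. So Cauchy--Schwarz gives
$(\beta Q)^2\le15\beta Q^2\cdot\E[\zeta^2/(\xi^2+\zeta^2)]$, and hence
\begin{equation}\label{eq:project}
\beta(x)\le15\,\E_{y,g}\frac{\zeta^2}{\xi^2+\zeta^2}.
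\end{equation}

Now let $x$ be random too, and consider $q(\theta):=\ip{g}{V(x\cos\theta+y\sin\theta)}$. By
rotation invariance, $(q(\theta),\tau q'(\theta))$ has the law of $(\xi,\zeta)$ for every
$\theta$. Almost surely $q$ is a nonzero trigonometric polynomial of degree at most $d$, so
$|q(\theta)|=c\prod_j|e^{i\theta}-z_j|$ for at most $2d$ complex numbers $z_j$. Let
$\alpha_j\in[0,\pi]$ be the angular distance from $\theta$ to $\arg z_j$ (with $\arg0:=0$). Then
$|e^{i\theta}-z_j|\ge\alpha_j/\pi$, and logarithmic differentiation gives
$$\Big(\frac{\tau q'}{q}\Big)^2\le\Big(\sum_j\frac{\pi\tau}{\alpha_j}\Big)^2
\le\sum_j\frac{\eta^2}{\alpha_j^2},\qquad\text{where }\eta:=\pi\tau\sqrt{2d}.$$
The function $t\mapsto t/(1+t)$ is increasing and subadditive on $[0,\infty)$. Therefore
$$\frac1{2\pi}\int_0^{2\pi}\frac{(\tau q')^2}{q^2+(\tau q')^2}\,d\theta
\le\frac{2d}{2\pi}\int_{-\infty}^{\infty}\frac{\eta^2}{\alpha^2+\eta^2}\,d\alpha
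=d\eta\le5\,d^{3/2}\tau .$$
Taking expectations over $x,y,g$ and using \eqref{eq:project} proves the lemma. \qed

\subsection{Proof of Lemma \ref{lm:jackson}}
Take $S$ from Proposition~\ref{pr:kernel} with $m=3d+4$, and define
$$u_t:=\sum_{j\ge0}\cos(t\sqrt j)\,\phi^{=j},\qquad
T\phi:=\E_S u_{\tau S}=\sum_{j\ge0}\E_S\big[\cos(\tau\sqrt j\,S)\big]\,\phi^{=j}.$$
The terms of $T\phi$ with $j>D$ vanish, so $T$ is a contraction into the polynomials of degree at
most $D$. By the convergence of Hermite series noted after \eqref{eq:parts}, it suffices to prove
the inequality when $\phi$ is a polynomial. Then $u_t$ is a finite sum. With dots denoting
$t$-derivatives, it satisfies $\ddot u=-Lu$, $u_0=\phi$ and $\dot u_0=0$.

We use the polynomial weights $w_\sigma:=(\sigma^2(Q_\sigma+v))^a$. By \eqref{eq:shift},
$\sigma^2\|\nabla Q_\sigma\|\le2\sigma Q_\sigma\le\partial_\sigma\big(\sigma^2(Q_\sigma+v)\big)$.
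Also, as a polynomial in $\sigma$, the weight $w_\sigma$ has degree at most $6d+6$ and nonnegative
coefficients. These two facts give
\begin{equation}\label{eq:weights}
\|\nabla w_\sigma\|\le\partial_\sigma w_\sigma,\qquad
w_{\tau+s}\le(1+s/\tau)^{6d+6}\,w_\tau\quad(s\ge0).
\end{equation}
Fix $s\ge0$. For $0\le t\le s$, write $w=w_{\tau+s-t}$ and consider the energy
$\mathcal E(t):=\E[w\,(\dot u_t^2+\|\nabla u_t\|^2)]$. Applying \eqref{eq:parts} with
$\psi=w\dot u$, and then the first part of \eqref{eq:weights}, we get
\begin{align*}
\mathcal E'(t)&=\E\big[-\partial_\sigma w\,(\dot u^2+\|\nabla u\|^2)-2w\dot u\,Lu
+2w\ip{\nabla\dot u}{\nabla u}\big]\\
&=\E\big[-\partial_\sigma w\,(\dot u^2+\|\nabla u\|^2)-2\dot u\ip{\nabla w}{\nabla u}\big]\le0 .
\end{align*}
Let $\|\psi\|_*^2:=\E[w_\tau\|\psi\|^2]$. By the second part of \eqref{eq:weights},
$$\|\dot u_s\|_*^2\le\mathcal E(s)\le\mathcal E(0)\le(1+s/\tau)^{6d+6}\,\|\nabla\phi\|_*^2 .$$
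Take square roots and integrate over $0\le s\le\tau|S|$. Since $u_t$ is even in $t$, this gives
$\|u_{\tau S}-\phi\|_*\le\tau(1+|S|)^m\|\nabla\phi\|_*$. Averaging over $S$ yields
$\|T\phi-\phi\|_*\le9\tau\|\nabla\phi\|_*$. As $w_\tau=\tau^{2a}(Q+v)^a$, this is the lemma. \qed

\section{Pseudorandom Generator for PTFs}
We first deduce the main theorem from the existence of sandwiching polynomials.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Theorem~\ref{th:sandwich} with $\eps/3$, and let $k=O(d^7/\eps^2)$ be its degree bound. If
$Y$ is $k$-moment-matching, then
$$|\E f(Y)-\E A|=|\E[f(Y)-A(Y)]|\le\E B(Y)=\E B\le\eps/3 .$$
The same holds for a true gaussian, so $Y$ fools degree $d$ PTFs with error $2\eps/3$.
Proposition~\ref{pr:discrete}, applied with $\eps/3$, gives the generator.
\end{proof}

We now construct the polynomials, leaving the proof of Lemma~\ref{lm:scalar} to the end.

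\begin{proof}[Proof of Theorem~\ref{th:sandwich}]
Let $f=\sign(p)$. We may assume $p\ne0$, and we use the notation of Section~\ref{sec:Q}. For
$v\ge0$ write $W=Q+v$, and define the polynomials
$$h_v:=T(W^{-1}),\qquad\delta_v:=1-(p^2+v)\,h_v .$$
Then set
$$A:=\frac12+\frac1{2\pi}\int_0^\infty p\,h_v\,(1+\delta_v)\,\frac{dv}{\sqrt v},\qquad
B:=\delta_0^2+2\int_0^\infty(p^2+v)\,(\partial_v\delta_v)^2\,dv .$$
Since $Q$ is bounded away from zero, the coefficients of $h_v$ are smooth in $v\ge0$ and are
$O(1/v)$ as $v\to\infty$. Those of $\partial_v\delta_v=p^2\,T(W^{-2})-T(QW^{-2})$ are $O(1/v^2)$.
So both integrals converge coefficient by coefficient, and $A,B$ are polynomials of degree at most
$2D+6d$. Lemma~\ref{lm:scalar}, with $z=p(x)$ and $h(v)=h_v(x)$, says that $|f(x)-A(x)|\le B(x)$
for every $x$.

It remains to bound $\E B$. From here on, implied constants are absolute. For $b\in\{1,2\}$ the
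function $W^{-b}$ is tame; put $R_b:=W^{-b}-T(W^{-b})$. By \eqref{eq:shift} we have
$\tau^2\|\nabla W\|^2\le4\beta Q^2$, so Lemma~\ref{lm:jackson} gives
\begin{equation}\label{eq:R}
\E\big[W^aR_b^2\big]\le O(1)\cdot\E\big[\beta\,Q^2\,W^{a-2b-2}\big]\qquad(a=1,2,3).
\end{equation}
Using $p^2+v=W-\beta Q$, $\,h_v=W^{-1}-R_1$ and $\partial_vR_1=-R_2$, we can write
$$\delta_v=\frac{\beta Q}{W}+(p^2+v)R_1,\qquad
\partial_v\delta_v=-\frac{\beta Q}{W^2}+R_1-(p^2+v)R_2 .$$
Now apply $p^2+v\le W$, $\,\beta^2\le\beta$ and \eqref{eq:R}. At $v=0$, where $W=Q$, we get
$$\E\delta_0^2\le2\,\E\big[\beta+W^2R_1^2\big]=O(\E\beta).$$
For every $v\ge0$, we get
$$\E\big[(p^2+v)(\partial_v\delta_v)^2\big]\le3\,\E\big[\beta Q^2W^{-3}+WR_1^2+W^3R_2^2\big]
\le O(1)\cdot\E\big[\beta\,Q^2\,W^{-3}\big].$$
At every point $x$ we have $\int_0^\infty Q^2(Q+v)^{-3}\,dv=1/2$. Integrating over $v$ and using
Lemma~\ref{lm:beta}, we conclude that
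$$\E B=O(\E\beta)=O(d^{3/2}\tau).$$
Choose $\tau=c\,\eps/d^{3/2}$ for a small absolute constant $c>0$. Then $\E B\le\eps$, and the
degree is at most $2D+6d=O(d^7/\eps^2)$.
\end{proof}

\subsection{Proof of Lemma \ref{lm:scalar}}
If $z=0$, then the left side is $1/2$ and $\delta(0)=1$, so the inequality holds. Suppose that
$z\ne0$. The substitution $v=z^2t^2$ turns $\frac{|z|\,dv}{(z^2+v)\sqrt v}$ into
$\frac{2\,dt}{1+t^2}$, which proves \eqref{eq:mixture}. By \eqref{eq:newton} with $P=z^2+v$, the
left side of the lemma then equals
$$\frac1{2\pi}\int_0^\infty\frac{|z|\,\delta(v)^2}{z^2+v}\,\frac{dv}{\sqrt v}
=\frac1\pi\int_0^\infty\frac{\delta(z^2t^2)^2}{1+t^2}\,dt .$$
Let $I:=\int_0^\infty(z^2+v)\,\delta'(v)^2\,dv$. By Cauchy--Schwarz,
$$\big(\delta(z^2t^2)-\delta(0)\big)^2\le I\int_0^{z^2t^2}\frac{dv}{z^2+v}=I\,\ln(1+t^2).$$
So the left side of the lemma is at most
$$\frac1\pi\int_0^\infty\frac{2\,\delta(0)^2+2I\ln(1+t^2)}{1+t^2}\,dt
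=\delta(0)^2+(2\ln2)\,I ,$$
and $2\ln 2<2$. \qed

\end{document}
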